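\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof for space-time discontinuous TASEP]
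{A short proof of the hydrodynamic limit for TASEP with space-time discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butt, Georgiou and Scalas proved a hydrodynamic limit for the totally asymmetric simple exclusion process whose jump rate is a discontinuous function of position and height. Their proof uses a family of coupled auxiliary processes, the shape theorem for last-passage percolation with discontinuous rates, and the continuity of that shape. We give a short proof that uses none of these. Its only probabilistic inputs are Rost's homogeneous shape theorem and Gaussian concentration. The upper bound on growth times comes from following one path backwards through the dynamics. The lower bound comes from differentiating a monotone function along that kind of path, and the discontinuities are handled by a translation and Fatou's lemma. The proof needs weaker hypotheses on the speed function. It also yields the variational formula and the Hamilton--Jacobi equation for the limiting current.
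\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the totally asymmetric simple exclusion process (TASEP), particles on $\Z$ step to the right whenever a clock rings and the next site is free. The height function of the process bounds a growing region of $\Z^2$, and the time at which this region reaches a given cell is a last-passage time. Laws of large numbers for last-passage percolation (LPP) therefore describe the large-scale motion of the particles.

Given weights $\{\tau_\bk\}_{\bk\in\Z^2}$ and cells $\bk\le\bl$ (coordinatewise), let
\begin{equation}\label{eq:G}
G_{\bk,\bl}=\max_{\pi}\sum_{\mathbf m\in\pi\setminus\{\bk\}}\tau_{\mathbf m},
\end{equation}
where $\pi$ runs over the lattice paths from $\bk$ to $\bl$ with steps $\be_1,\be_2$. Rost's theorem \cite{Rost}, in its last-passage form \cite{Sep18}, says that for i.i.d.\ rate one exponential weights and every $\bd\in\R_+^2=[0,\infty)^2$,
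\begin{equation}\label{eq:rost}
n^{-1}G_{\mathbf 0,\fl{n\bd}}\longrightarrow\gamma(\bd):=\bigl(\sqrt{d_1}+\sqrt{d_2}\bigr)^2
\qquad\text{in probability.}
\end{equation}
The function $\gamma$ is continuous, concave and $1$-homogeneous. This paper is about the model in which the rates are read off a macroscopic speed function $c$ that may jump.

\subsection{Inhomogeneous growth and exclusion processes}
For continuous $c$, Rezakhanlou \cite{Rez} obtained continuum limits of growth models with height-dependent rates. Rolla and Teixeira \cite{RT} identified the last-passage limit as the supremum of $\int\gamma(\bx')/c(\bx)$ over monotone paths, a formula analogous to that of Deuschel and Zeitouni \cite{DZ} for increasing subsequences. Georgiou, Kumar and Sepp\"al\"ainen \cite{GKS} treated TASEP with rates that are discontinuous in space only. Last-passage limits with discontinuities along curves are due to Calder \cite{Cal}, who used viscosity solutions, and to Ciech and Georgiou \cite{CG}. Calder also described, at a formal level, the passage to TASEP.

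The hydrodynamic limit for discontinuous height-dependent rates and arbitrary initial profiles is the theorem of Butt, Georgiou and Scalas \cite[Theorem 2.9]{BGS}, and theirs is the only proof we know. It starts from two theorems of \cite{CG}, the law of large numbers and the continuity of the shape function, and extends the first to moving endpoints. It then adapts Sepp\"al\"ainen's variational coupling \cite{Sep99}, which writes the height as an envelope of infinitely many processes with step initial data. Passing to the limit in the envelope requires joint continuity of the level curves, a second coupling to compare nearby starting points, and a large deviation bound to discard distant ones.

\subsection{Contributions}
We prove the theorem of \cite{BGS} directly from \eqref{eq:rost}, without any of the steps just listed. No result of \cite{BGS,Cal,CG,RT} is used. We study a single family of random variables, the times $T_n(\bk)$ at which the interface fills the cells $\bk$.

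For the upper bound we trace back from $\bk$ the chain of cells that delayed it. By compactness this chain has a macroscopic limit, and the weight of the limit dominates the rescaled filling time. No truncation is needed, because a very long chain has a very large weight.

For the lower bound, \eqref{eq:rost} controls the increments of $\liminf n^{-1}T_n$ across rectangles, with $c$ replaced by its maximum on the rectangle. Lemma~\ref{lem:key} shows that \emph{every} function obeying these crude inequalities increases along a path by at least the full weight of the path. This holds even if the path runs along the discontinuities. The lemma is the main simplification. Its proof compares derivatives at almost every point of the path, so we never have to build a modified path, join its pieces, or estimate a modulus of continuity.

Several ingredients are not new. The last-passage description of TASEP with general initial data is classical; see for example \cite{CLW,Cal}. Freezing the rate on small rectangles, and the use of Riemann sums on a compact space of Lipschitz paths, follow \cite{RT}. Moving a path to the slow side of a discontinuity is the idea behind \cite[Lemma 2.5]{BGS}, and the one-sided hypothesis that permits it comes from \cite{Cal,CG}. The relaxed lower limit in Proposition~\ref{prop:lower} is in the manner of Barles and Perthame \cite{BP}. Writing an exponential variable as a sum of squared Gaussians to obtain concentration is a standard device.

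The same argument gives the variational formula of \cite{BGS} for the limit, and a short dynamic programming computation gives the Hamilton--Jacobi equation. We do not revisit the Lax--Oleinik rewriting of the formula, or the uniqueness theorem for purely spatial rates, in \cite{BGS}.

\subsection{Structure of the paper}
Section~\ref{sec:model} sets up the model and states the results. Section~\ref{sec:LLN} contains the whole proof of the hydrodynamic limit. Section~\ref{sec:HJ} derives the Hamilton--Jacobi equation. Appendix~\ref{app} shows that our condition on coordinate lines cannot be dropped.

\section{Model and Results}\label{sec:model}

We write $|\cdot|$ for the $\ell^1$ norm, $\one=(1,1)$, and $[\ba,\bb]=\{\bp:\ba\le\bp\le\bb\}$. A subset $V$ of $\R^2$ or of $\Z^2$ is an \emph{upper set} if $\ba\in V$ and $\bb\ge\ba$ imply $\bb\in V$.

\subsection{The discontinuous speed function}
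Let $c:\R^2\to(0,\infty)$ be the speed function in last-passage coordinates. Denote its set of discontinuities by $D$ and its upper semicontinuous envelope by
\[
c^*(\bp)=\lim_{\delta\downarrow0}\ \sup_{|\bp'-\bp|\le\delta}c(\bp').
\]

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item The function $c$ is lower semicontinuous, and $c(\bp)\le C(1+|\bp|)$ for a constant $C$.
\item For all but countably many $\bp\in D$ there is a sign $\sigma\in\{-1,1\}$ such that $c^*(\bp+\sigma\e\be_1)\to c(\bp)$ as $\e\downarrow0$.
\item Every horizontal or vertical line meets $D$ in a set of length zero.
\end{enumerate}
\end{assumption}

By (1), $c$ is bounded away from $0$ and $\infty$ on compact sets, and $D=\{c<c^*\}$.

\begin{remark}[Comparison with the hypotheses of \cite{BGS}]\label{rem:hyp}
The model in \cite{BGS} is defined under Assumptions 2.1, 2.2, 2.4 and 2.7 of that paper, and these imply Assumption~\ref{ass}. There $c$ is lower semicontinuous, locally bounded and of sublogarithmic growth, which gives (1). The set $D$ lies in a locally finite union of strictly monotone curves. Each meets a horizontal or vertical line at most once, which gives (3). Finally, at every point $\bp$ of a curve, apart from a locally finite set of terminal and intersection points, $c(\bp)$ is the limit of $c$ from one of the two open sides of the curve. It is then also the limit of $c^*$ from that side. One of the two horizontal rays from $\bp$ starts into that side, which gives (2).

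Theorem 2.9 of \cite{BGS} quotes these hypotheses through its Assumption 2.8, which is presented as a restatement in particle coordinates that implies them. We read it in that sense. If its wording is taken in isolation, it still gives all of Assumption~\ref{ass} except (3) for vertical lines, but the theorem is then false; see Appendix~\ref{app}.
\end{remark}

A \emph{path} is a map $\bx:[s_0,s_1]\to\R^2$ with nondecreasing coordinates and $|\bx(s)-\bx(s')|=|s-s'|$. We allow $s_0=s_1$. Its \emph{weight} is
\begin{equation}\label{eq:I}
I(\bx)=\int_{s_0}^{s_1}\frac{\gamma(\bx'(s))}{c(\bx(s))}\,ds .
\end{equation}
As in \cite{CG,BGS}, for $\ba\le\bb$ let $\Gamma_c(\ba,\bb)$ be the supremum of this integral over the piecewise $C^1$ curves from $\ba$ to $\bb$ with nondecreasing coordinates. Since $\gamma$ is homogeneous, parametrising such a curve by $\ell^1$ length turns it into a path of the same weight.

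\subsection{The height-dependent TASEP}
For each $n\in\N$ the state is an integer height function $z^n(t)=(z^n_i(t))_{i\in\Z}$. Its increments are the occupation variables,
\[
\eta^n_{i-1}(t)=z^n_i(t)-z^n_{i-1}(t)\in\{0,1\}.
\]
Let $\tilde c(x,y)=c(x+y,y)$. Take independent Poisson clocks $N^{(n)}_{i,j}$, $(i,j)\in\Z^2$, with rates $\tilde c(i/n,j/n)$, independent of $z^n(0)$. When $N^{(n)}_{i,j}$ rings, $z^n_i$ decreases by one provided that
\begin{equation}\label{eq:rule}
z^n_{i-1}+1=z^n_i=z^n_{i+1}=-j .
\end{equation}
This is a particle jump from $i-1$ to $i$. The joint law of the processes for different $n$ is arbitrary.

For sublogarithmic $c$ the process is defined by Harris' graphical construction. In that construction, up to any given time, there are sites arbitrarily far to the left and to the right at which no jump has occurred. Section~\ref{sec:fill} gives an equivalent recursion, which serves as the definition for faster growing $c$.

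We assume that for a deterministic function $v_0$ and every $x\in\R$,
\begin{equation}\label{eq:init}
n^{-1}z^n_{\fl{nx}}(0)\longrightarrow v_0(x).
\end{equation}
Equivalently, $n^{-1}z_0^n(0)\to v_0(0)$ and the initial configurations have the macroscopic density $\rho_0=v_0'\in[0,1]$. For $q,r\in\R$ and $t\ge0$ put $\ba_q=(q-v_0(q),-v_0(q))$ and
\[
g^q(r,t)=\inf\bigl\{y:\ (r+y,y)\in\R^2_+,\ \Gamma_c\bigl(\ba_q,\ba_q+(r+y,y)\bigr)\ge t\bigr\}.
\]

\begin{theorem}[Hydrodynamic limit]\label{thm:main}
Let $c$ satisfy Assumption~\ref{ass}, and let \eqref{eq:init} hold almost surely, respectively in probability. Then for all $x\in\R$ and $t\ge0$, in the same mode of convergence,
\begin{equation}\label{eq:main}
n^{-1}z^n_{\fl{nx}}(nt)\longrightarrow v(x,t)=\sup_{q\in\R}\{v_0(q)-g^q(x-q,t)\}.
\end{equation}
The function $v$ is nondecreasing and $1$-Lipschitz in $x$, locally Lipschitz on $\R\times[0,\infty)$, and differentiable almost everywhere. With $\rho=v_x$, for all $a<b$ and again in the same mode,
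\begin{equation}\label{eq:density}
\frac1n\sum_{i=\fl{na}}^{\fl{nb}}\eta^n_i(nt)\longrightarrow\int_a^b\rho(x,t)\,dx .
\end{equation}
\end{theorem}

\subsection{The discontinuous Hamilton--Jacobi equation}
The next result recovers Theorems 2.13 and 2.16 of \cite{BGS}. Part (1) says that $v$ is an envelope-selected viscosity solution in their terminology. The almost everywhere statement in part (2) is proved there under an additional restriction on the slopes of the discontinuity curves. Write $\tilde c^*(x,y)=c^*(x+y,y)$.

\begin{theorem}\label{thm:HJ}
Let $v$ be the limit in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Let $t>0$ and let $\phi$ be differentiable at $(x,t)$. Then, at $(x,t)$,
\begin{align*}
\phi_t+\tilde c(x,-v)\,\phi_x(1-\phi_x)&\le0\quad\text{if $v-\phi$ has a local maximum there,}\\
\phi_t+\tilde c^*(x,-v)\,\phi_x(1-\phi_x)&\ge0\quad\text{if $v-\phi$ has a local minimum there.}
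\end{align*}
\item The equation $v_t+\tilde c(x,-v)\,v_x(1-v_x)=0$ holds at every point of $\R\times(0,\infty)$ at which $v$ is differentiable and $(x,t)\mapsto\tilde c(x,-v(x,t))$ is continuous. It also holds almost everywhere.
\end{enumerate}
\end{theorem}

\section{Law of large numbers for the heights}\label{sec:LLN}

\subsection{Filling times}\label{sec:fill}
Attach the clock $N^{(n)}_{i,j}$ to the cell $\bk=(i+j,j)$, so that its rate is $c(\bk/n)$. Call $\bk$ \emph{unfilled} at time $t$ if
\begin{equation}\label{eq:unfilled}
k_2+z^n_{k_1-k_2}(t)\ge0,
\end{equation}
and \emph{filled} otherwise. The left side is nondecreasing in $k_1$ and $k_2$, so the unfilled cells form an upper set. Rule \eqref{eq:rule} says that an unfilled cell $\bk$ is filled at the first ring of its clock after $\bk-\be_1$ and $\bk-\be_2$ are both filled.

Let $T_n(\bk)\in[0,\infty]$ be the time at which $\bk$ is filled, with $T_n(\bk)=0$ for initially filled cells. Then $T_n$ is nondecreasing in both coordinates, and
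\begin{equation}\label{eq:dual}
T_n(i+j,j)>t\iff -z^n_i(t)\le j .
\end{equation}
Put $S_n(\bk)=\max\{T_n(\bk-\be_1),T_n(\bk-\be_2)\}$. Let $\omega^n_\bk$ be the waiting time from $S_n(\bk)$ to the next ring of the clock at $\bk$; if $S_n(\bk)=\infty$, measure it from time $0$ instead. Thus
\begin{equation}\label{eq:rec}
T_n(\bk)=\max\{T_n(\bk-\be_1),T_n(\bk-\be_2)\}+\omega^n_\bk
\qquad\text{if $\bk$ is initially unfilled.}
\end{equation}

If only finitely many cells $\bl\le\bk$ are initially unfilled, this rule determines $T_n(\bk)$ by induction. Otherwise the whole row or the whole column of $\bk$ is initially unfilled. Filling $\bk$ would then require a jump at every site of a half-line, so $T_n(\bk)=\infty$. In both cases $T_n(\bk)$, and hence $\omega^n_\bk$, depends only on $z^n(0)$ and the clocks at cells $\bl\le\bk$.

In particular $S_n(\bk)$ does not depend on the clock at $\bk$. So, given $z^n(0)$ and all other clocks, $\omega^n_\bk$ is exponential with rate $c(\bk/n)$. In a finite set of cells, the weight of a maximal cell is therefore independent of the remaining weights. By induction, for each $n$,
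\begin{equation}\label{eq:iid}
\tau^n_\bk:=c(\bk/n)\,\omega^n_\bk,\quad\bk\in\Z^2,\qquad\text{are i.i.d.\ rate one exponential variables.}
\end{equation}
This description of $T_n$ makes sense for every $c$ in Assumption~\ref{ass}. Linear growth gives $\sum_{m\ge1}\omega^n_{\bk+m\one}=\infty$ almost surely, so \eqref{eq:dual} defines finite heights.

\subsection{Passage times across rectangles}
Let $G^{(n)}_{\bk,\bl}$ be the last-passage time \eqref{eq:G} for the weights $\omega^n$. The next lemma is the only probabilistic estimate in the proof. Besides \eqref{eq:rost} it uses the Gaussian concentration inequality \cite{Led}: a function of a standard Gaussian vector that is $1$-Lipschitz for the Euclidean norm differs from its median by more than $r$ with probability at most $2e^{-r^2/2}$.

\begin{lemma}\label{lem:rect}
Almost surely, whenever $\bk_n\le\bl_n$, $\bk_n/n\to\ba$ and $\bl_n/n\to\bb$ along some sequence $n\to\infty$,
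\[
\frac{\gamma(\bb-\ba)}{\max_{[\ba,\bb]}c^*}
\le\liminf\frac{G^{(n)}_{\bk_n,\bl_n}}n
\le\limsup\frac{G^{(n)}_{\bk_n,\bl_n}}n
\le\frac{\gamma(\bb-\ba)}{\min_{[\ba,\bb]}c}.
\]
\end{lemma}

\begin{proof}
Let $\bar G^{(n)}$ be the last-passage times for the weights $\tau^n$. By \eqref{eq:iid}, the median of $(2\bar G^{(n)}_{\bk,\bl})^{1/2}$ is a nondecreasing function $\mu(\bl-\bk)$ that does not depend on $n$. For $\bd=\bb-\ba$ and $0<\e<1$, the vector $\bl_n-\bk_n$ eventually lies between $\fl{n(1-\e)\bd}$ and $\fl{n(\bd+\e\one)}$. Hence \eqref{eq:rost} gives $\mu(\bl_n-\bk_n)^2/n\to2\gamma(\bd)$.

Each $2\tau^n_\bk$ has the law of a sum of two squared independent standard Gaussians. In this representation $(2\bar G^{(n)}_{\bk,\bl})^{1/2}$ is a maximum of Euclidean norms of subvectors of a Gaussian vector, which is a $1$-Lipschitz function. It is therefore within $n^{1/4}$ of $\mu(\bl-\bk)$, except with probability $2e^{-\sqrt n/2}$. By the Borel--Cantelli lemma, almost surely this holds for all large $n$ and all $O(n^8)$ pairs $\bk\le\bl$ in $[-n^2,n^2]^2$. On that event $\bar G^{(n)}_{\bk_n,\bl_n}/n\to\gamma(\bd)$.

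Finally, by semicontinuity, the rates of all cells between $\bk_n$ and $\bl_n$ lie between $\min_{[\ba,\bb]}c-o(1)$ and $\max_{[\ba,\bb]}c^*+o(1)$.
\end{proof}

It is enough to treat almost sure convergence along a subsequence. Indeed, if \eqref{eq:init} holds in probability, then every subsequence has a further subsequence along which it holds almost surely for all rational $x$. Almost sure convergence along these further subsequences implies convergence in probability of the whole sequence.

So fix a sequence of values of $n$, and a realisation for which Lemma~\ref{lem:rect} holds and \eqref{eq:init} holds for all rational $x$. \emph{The rest of the argument is deterministic.} Since the heights are $1$-Lipschitz, $n^{-1}z^n_{i_n}(0)\to v_0(x)$ whenever $i_n/n\to x$. Define the closed upper set
\[
U=\{\bp\in\R^2:\ p_2+v_0(p_1-p_2)\ge0\}.
\]
Comparing with \eqref{eq:unfilled}, we see that every limit of rescaled initially unfilled cells lies in $U$. Conversely, if $\bk_n/n\to\bp+\e\one$ with $\bp\in U$ and $\e>0$, then $\bk_n$ is initially unfilled for large $n$. The macroscopic filling time of $\bp\in U$ is
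\[
T(\bp)=\sup\{I(\bx):\ \bx\text{ is a path in $U$ that ends at }\bp\}\in[0,\infty].
\]
Long paths are heavy: since $\gamma(\bx')\ge|\bx'|=1$, a path of length $\ell$ with an endpoint at $\bp$ satisfies
\begin{equation}\label{eq:long}
I(\bx)\ge\int_0^\ell\frac{ds}{C(1+|\bp|+s)},\qquad\text{which tends to $\infty$ as }\ell\to\infty .
\end{equation}

\subsection{Upper bound for the filling times}

\begin{proposition}\label{prop:upper}
Let $t\ge0$. If $\bk_n/n\to\bp$ and $T_n(\bk_n)>nt$ along a subsequence, then some path in $U$ ends at $\bp$ and has weight at least $t$.
\end{proposition}

\begin{proof}
Put $\pi_n(0)=\bk_n$. For $m\le0$, let $\pi_n(m-1)$ be whichever of $\pi_n(m)-\be_1$ and $\pi_n(m)-\be_2$ has the larger filling time, breaking ties arbitrarily. The initially unfilled cells on this lattice path are those with $-\ell_n<m\le0$, for some $1\le\ell_n\le\infty$.

Interpolate $\pi_n$ linearly. By the Arzel\`a--Ascoli theorem we may pass to a subsequence along which $\ell_n/n\to\ell\in[0,\infty]$ and $\pi_n(ns)/n\to\bx(s)$ locally uniformly in $s\le0$. The restrictions of $\bx$ to compact intervals are paths, $\bx(0)=\bp$, and $\bx(s)\in U$ for $s\ge-\ell$. If $\ell=\infty$, a long final piece of $\bx$ has weight at least $t$ by \eqref{eq:long}.

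Suppose that $\ell<\infty$. By \eqref{eq:rec}, $T_n(\bk_n)$ is the sum of the weights $\omega^n_{\pi_n(m)}$ over $-\ell_n<m\le0$. Fix $M\in\N$ and cut this sum into $M$ consecutive blocks whose lengths differ by at most one. Each block is bounded by a last-passage time. With $\bp_r=\bx(-\ell+r\ell/M)$, Lemma~\ref{lem:rect} gives
\begin{equation}\label{eq:riemann}
t\le\sum_{r=1}^M\frac{\gamma(\bp_r-\bp_{r-1})}{\min_{[\bp_{r-1},\bp_r]}c}.
\end{equation}
If $\ell=0$, then $t=0$ and we are done. Otherwise the sum is the integral over $[-\ell,0]$ of the step function whose value on the $r$th subinterval is
\[
\gamma\Bigl(\frac{\bp_r-\bp_{r-1}}{\ell/M}\Bigr)\Big/\min_{[\bp_{r-1},\bp_r]}c .
\]
These step functions are bounded uniformly in $M$. As $M\to\infty$ they converge to $\gamma(\bx'(s))/c(\bx(s))$ wherever $\bx'(s)$ exists, because the rectangles contain $\bx(s)$ and shrink to it, and $c$ is lower semicontinuous. By bounded convergence, \eqref{eq:riemann} yields $t\le I(\bx|_{[-\ell,0]})$.
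\end{proof}

\subsection{Lower bound for the filling times}
The following lemma is the only step in the proof of Theorem~\ref{thm:main} that uses parts (2) and (3) of Assumption~\ref{ass}.

\begin{lemma}[From rectangles to paths]\label{lem:key}
Let $V\subseteq\R^2$ be an upper set, and let $W:V\to[0,\infty]$ satisfy
\begin{equation}\label{eq:star}
W(\bb)\ge W(\ba)+\frac{\gamma(\bb-\ba)}{\max_{[\ba,\bb]}c^*}\qquad\text{for all $\ba\le\bb$ in $V$.}
\end{equation}
Then $W(\bb)\ge W(\ba)+I(\bx)$ for every path $\bx$ in $V$ from $\ba$ to $\bb$.
\end{lemma}

\begin{proof}
We may assume that $W(\bb)<\infty$. Since $W$ is nondecreasing, $f=W\circ\bx$ is finite and nondecreasing. By Lebesgue's theorem, $f'$ exists almost everywhere and $W(\bb)-W(\ba)\ge\int f'$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
f'\ge\gamma(\bx')/c(\bx)\qquad\text{almost everywhere.}
\end{equation}

Apply \eqref{eq:star} to $\bx(s)$ and $\bx(s+h)$, divide the increment by $h$, and let $h\downarrow0$. As $c^*$ is upper semicontinuous, we get $f'\ge\gamma(\bx')/c^*(\bx)$ almost everywhere. This proves \eqref{eq:goal} on the set where $\bx\notin D$. It also proves, for all paths, the \emph{weak form} of the lemma, in which $c$ is replaced by $c^*$ in \eqref{eq:I}.

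For $\sigma\in\{-1,1\}$ consider the translated paths $\bx_m=\bx+\sigma\be_1/m$ and the Borel set
\[
E_\sigma=\{r:\ \bx(r)\in D\text{ and }c^*(\bx_m(r))\to c(\bx(r))\text{ as }m\to\infty\}.
\]
By Assumption~\ref{ass}(2), $E_{-1}\cup E_1$ contains all but countably many $r$ with $\bx(r)\in D$. It remains to prove \eqref{eq:goal} on each $E_\sigma$.

Fix $s<s'$, and let $R$ be the interior of the rectangle $[\bx(s),\bx(s')]$, which may be empty. The times that $\bx_m$ spends in $R$ form an interval. Apply the weak form to this piece of $\bx_m$. The values of $W$ at its endpoints lie between $f(s)$ and $f(s')$, so
\[
f(s')-f(s)\ge\int_s^{s'}1_{\{\bx_m(r)\in R\}}\,\frac{\gamma(\bx'(r))}{c^*(\bx_m(r))}\,dr .
\]
A path moves at unit speed while it is on a horizontal or vertical line. By Assumption~\ref{ass}(3), $\bx$ therefore spends zero time in the part of $D$ on the sides of the rectangle. Thus $\bx(r)\in R$ for almost every $r\in E_\sigma\cap[s,s']$. For these $r$ the integrand converges to $\gamma(\bx'(r))/c(\bx(r))$, and Fatou's lemma gives
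\[
f(s')-f(s)\ge\int_{E_\sigma\cap[s,s']}\frac{\gamma(\bx'(r))}{c(\bx(r))}\,dr .
\]
Divide by $s'-s$ and let $s'\downarrow s$. The Lebesgue differentiation theorem yields \eqref{eq:goal} on $E_\sigma$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\bp\in U$ and $\bk_n/n\to\bp+\delta\one$ for some $\delta>0$, then $\liminf n^{-1}T_n(\bk_n)\ge T(\bp)$.
\end{proposition}

\begin{proof}
For $\ba\in U$ let
\[
W(\ba)=\lim_{\e\downarrow0}\ \liminf_{n}\ n^{-1}T_n\bigl(\fl{n(\ba+\e\one)}\bigr).
\]
Since $T_n$ is nondecreasing, the limit exists and $\liminf n^{-1}T_n(\bk_n)\ge W(\bp)$.

Let $\ba\le\bb$ in $U$ and $\e>0$, and put $\bl_n=\fl{n(\ba+\e\one)}$ and $\bl_n'=\fl{n(\bb+\e\one)}$. For large $n$ all cells $\bk\ge\bl_n$ are initially unfilled, so \eqref{eq:rec} gives
\[
T_n(\bl'_n)\ge T_n(\bl_n)+G^{(n)}_{\bl_n,\bl'_n}.
\]
Divide by $n$, apply Lemma~\ref{lem:rect}, and let $\e\downarrow0$ using the upper semicontinuity of $c^*$. This shows that $W$ satisfies \eqref{eq:star} on $U$. Since $W\ge0$, Lemma~\ref{lem:key} gives $W(\bp)\ge I(\bx)$ for every path $\bx$ in $U$ that ends at $\bp$.
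\end{proof}

\subsection{The hydrodynamic limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $v$ by
\begin{equation}\label{eq:vdef}
-v(x,t)=\inf\{y\ge-v_0(x):\ T(x+y,y)\ge t\}.
\end{equation}
This is finite, by \eqref{eq:long} applied to diagonal segments that start at $\ba_x$. We identify it with the supremum in \eqref{eq:main} at the end. Appending a straight segment to a path shows that $T$ satisfies \eqref{eq:star}. In particular,
\begin{equation}\label{eq:strict}
T(x+y,y)>t\qquad\text{for all }y>-v(x,t).
\end{equation}

\emph{Convergence.} Put $i_n=\fl{nx}$ and $j_n=-z^n_{i_n}(nt)$. Let $y>-v(x,t)$ and $\delta>0$, and put $m_n=\fl{n(y+\delta)}$. By Proposition~\ref{prop:lower} and \eqref{eq:strict}, $T_n(i_n+m_n,m_n)>nt$ for large $n$. By \eqref{eq:dual} this means $j_n\le m_n$. Hence $\limsup j_n/n\le-v(x,t)$.

The sequence $j_n/n$ is bounded below, because $j_n\ge-z^n_{i_n}(0)$. Let $y$ be any of its limit points. By \eqref{eq:dual}, $T_n(i_n+j_n,j_n)>nt$. Proposition~\ref{prop:upper} gives a path in $U$ of weight at least $t$ that ends at $(x+y,y)$, so $y\ge-v(x,t)$. Therefore $j_n/n\to-v(x,t)$. We have also shown that
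\begin{equation}\label{eq:attained}
\bp(x,t):=(x-v(x,t),-v(x,t))\ \text{ is the end of a path in $U$ of weight at least $t$.}
\end{equation}

\emph{Regularity and density.} The limit $v$ inherits from $z^n$ that it is nondecreasing and $1$-Lipschitz in $x$, and nonincreasing in $t$. In particular it is locally bounded. Let $(x,t)$ range over a compact set, and let $M$ bound $c^*$ on all the squares $[\bp(x,t),\bp(x,t)+\one]$. By \eqref{eq:attained} and \eqref{eq:star} for $T$, we have $T(\bp(x,t)+s\one)\ge t+4s/M$ for $0\le s\le1$. By \eqref{eq:vdef},
\[
0\le v(x,t)-v(x,t+h)\le Mh/4\qquad\text{for }0\le h\le4/M.
\]
So $v$ is locally Lipschitz, and by Rademacher's theorem it is differentiable almost everywhere. The sum in \eqref{eq:density} telescopes to $z^n_{\fl{nb}+1}(nt)-z^n_{\fl{na}}(nt)$. After division by $n$ it converges to $v(b,t)-v(a,t)=\int_a^b\rho(x,t)\,dx$.

\emph{The variational formula.} We claim that
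\begin{equation}\label{eq:TGamma}
T(\bp)=\sup\{\Gamma_c(\ba_q,\bp):\ q\in\R,\ \ba_q\le\bp\},\qquad\bp\in U.
\end{equation}
The inequality $\ge$ holds because $\ba_q\in U$ and $U$ is an upper set. Conversely, let $\bx$ be a path in $U$ from $\ba$ to $\bp$. With $q=a_1-a_2$ we have $\ba_q\le\ba$. Appending a segment shows that $\Gamma_c(\ba_q,\cdot)$ satisfies \eqref{eq:star} on $\ba_q+\R^2_+$. Lemma~\ref{lem:key} then gives $\Gamma_c(\ba_q,\bp)\ge I(\bx)$, which proves \eqref{eq:TGamma}.

By the definition of $g^q$, the number $\inf_q\{g^q(x-q,t)-v_0(q)\}$ is the infimum of the set
\[
\{y:\ \text{for some $q$, }\ \ba_q\le(x+y,y)\text{ and }\Gamma_c(\ba_q,(x+y,y))\ge t\}.
\]
By \eqref{eq:TGamma} and \eqref{eq:vdef}, this set is contained in $[-v(x,t),\infty)$. By \eqref{eq:TGamma} and \eqref{eq:strict}, it contains $(-v(x,t),\infty)$. Its infimum is therefore $-v(x,t)$, which is the formula in \eqref{eq:main}.
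\end{proof}

\section{The current as a solution of the Hamilton--Jacobi equation}\label{sec:HJ}

As in \cite{BGS}, we use the dynamic programming argument of optimal control \cite[Chapter 10]{Evans}. It needs only \eqref{eq:attained} and the following consequence of \eqref{eq:vdef}:
\begin{equation}\label{eq:test}
\ba\in U\ \text{ and }\ T(\ba)\ge s\ge0\quad\Longrightarrow\quad v(a_1-a_2,s)\ge-a_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:HJ}]
(1) Put $\bb=\bp(x,t)$ and $\theta=\phi_x(x,t)$. Since $v$ is nondecreasing and $1$-Lipschitz in $x$, we have $\theta\in[0,1]$ at either kind of extremum. For $h\downarrow0$ and $|\bd|=O(h)$, let
\[
\Delta=v(x-d_1+d_2,t-h)-v(x,t)-d_2 .
\]
The same expression with $\phi$ in place of $v$ equals
\begin{equation}\label{eq:taylor}
-h\phi_t(x,t)-\theta d_1-(1-\theta)d_2+o(h).
\end{equation}
It is at least $\Delta$ at a local maximum of $v-\phi$, and at most $\Delta$ at a local minimum.

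At a maximum, take the path given by \eqref{eq:attained}. Let $\bb-\bd$ be the point on it from which the remaining weight is $h$. Then $|\bd|=O(h)$, and $T(\bb-\bd)\ge t-h$, so $\Delta\ge0$ by \eqref{eq:test}. Jensen's inequality and the lower semicontinuity of $c$ give $\gamma(\bd)\ge(c(\bb)-o(1))h$. Also,
\[
\theta d_1+(1-\theta)d_2-\theta(1-\theta)\gamma(\bd)=\bigl(\theta\sqrt{d_1}-(1-\theta)\sqrt{d_2}\bigr)^2\ge0 .
\]
Since \eqref{eq:taylor} is nonnegative, dividing by $h$ yields $\phi_t+c(\bb)\theta(1-\theta)\le0$.

At a minimum, fix $M>c^*(\bb)$. Take $\bd=Mh\,((1-\theta)^2,\theta^2)$ and $\ba=\bp(x-d_1+d_2,t-h)$. Then $\gamma(\bd)=Mh$, and $\ba\to\bb$ as $h\downarrow0$. For small $h$, \eqref{eq:attained} and \eqref{eq:star} give $T(\ba+\bd)\ge t$, so $\Delta\le0$ by \eqref{eq:test}. Thus \eqref{eq:taylor} is nonpositive. As $\theta d_1+(1-\theta)d_2=Mh\theta(1-\theta)$, we get $\phi_t+M\theta(1-\theta)\ge0$. Now let $M\downarrow c^*(\bb)$.

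(2) At a point of differentiability we may take $\phi=v$, which gives
\[
c(\bb)\,v_x(1-v_x)\le-v_t\le c^*(\bb)\,v_x(1-v_x).
\]
Hence the equation holds unless both $v_t<0$ and $\bb\in D$.

If $v_t<0$, the intermediate value theorem shows that $\bp$ maps every neighbourhood of $(x,t)$ onto a neighbourhood of $\bb$. Continuity of $c\circ\bp$ at $(x,t)$ then forces $\bb\notin D$. This proves the first assertion.

For the second, $D$ has zero area by Assumption~\ref{ass}(3). So $D_x=\{y:(x+y,y)\in D\}$ is a null set for almost every $x$. For such $x$, the monotone change of variables $y=-v(x,t)$ shows that $v_t(x,t)=0$ for almost every $t$ with $-v(x,t)\in D_x$. By Fubini's theorem, the set where $v_t<0$ and $\bp(x,t)\in D$ is null.
\end{proof}

\appendix

\section{Discontinuities that touch a coordinate line}\label{app}

This appendix is not used in the proofs. It justifies the last sentence of Remark~\ref{rem:hyp}: the limit may fail to exist when $D$ meets a vertical line in positive length, even if $D$ contains no vertical segment.

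Let $K\subset[0,1]$ be a compact nowhere dense set of measure $\kappa>0$ that contains $0$ and $1$. Define $\varphi=0$ on $K$, and $\varphi(y)=-(y-\alpha)^2(\beta-y)^2$ on each bounded component $(\alpha,\beta)$ of $\R\setminus K$. Outside $[0,1]$ put $\varphi=-d^2/(2+2d^2)$, where $d$ is the distance to $K$. Then $\varphi\le0$ is $C^1$, $|\varphi'|\le1/2$, and $\varphi$ is constant on no interval. Set
\[
c(\bp)=\begin{cases}\kappa/6,&p_1\le\varphi(p_2),\\ 1,&p_1>\varphi(p_2).\end{cases}
\]
The function $\tilde c$ is bounded and lower semicontinuous. It jumps only across the curve $x=\varphi(y)-y$, where it takes the value of the slow side. This curve is the graph of a strictly decreasing $C^1$ function whose slope equals $-1$ on no interval. So $\tilde c$ meets the wording of \cite[Assumption 2.8]{BGS}, although $c$ does not satisfy \cite[Assumption 2.1]{BGS}.

Start from $z^n_i(0)=\min\{i,0\}+(-1)^n$, which satisfies \eqref{eq:init} with $v_0(x)=\min\{x,0\}$. For odd $n$ the initially unfilled cells are the $\bk\ge\one$. All of them have rate one, and $\gamma(y,y)=4y$, so $-z^n_0(5n)/n\to5/4$ in probability along odd $n$.

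For even $n$ the initially unfilled cells are the $\bk\ge-\one$. At least $\kappa n$ of the intervals $[j/n,(j+1)/n]$, $0\le j<n$, meet $K$. For each of these $\varphi(j/n)\ge-1/n$, so the weight of the cell $(-1,j)$ has mean $6/\kappa$. By \eqref{eq:rec}, $T_n(n,n)$ is at least the sum of these independent weights, which exceeds $5n$ with probability tending to one. On that event $-z^n_0(5n)/n\le1$ by \eqref{eq:dual}. Hence $z^n_0(5n)/n$ has no limit in probability.

\end{document}
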